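\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RSU}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\ch}{ch}

\title{The theorems of Sperner and Kleitman in powers of a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graded poset has the \emph{centeredness property} if, for every $M$, some family of $M$ elements lying as close as possible to the middle layer has the fewest comparable pairs. Kleitman proved that $\{0,1\}^n$ has this property. Balogh, Pet\v{r}\'{\i}\v{c}kov\'a and Wagner proved that $\{0,\ldots,k\}^n$ does not when $k\ge2$ and $n$ is large, and asked which posets do. We answer this question for the large powers $P^n$ of every rank-symmetric, rank-unimodal poset $P$.

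We then prove exact theorems for a much wider class: the graded posets in which every non-empty proper up-set has above-average rank. This class contains all finite distributive lattices. For each such $P$, all large powers $P^n$ are Sperner, which makes exact an asymptotic theorem of Alekseev and Engel. If $P$ is also rank-symmetric, then for $j\le c\log n$ the $j$ middle layers of $P^n$ have the fewest comparable pairs, and the fewest chains of any fixed length, among all families of their size. The order $\log n$ is best possible.
\end{abstract}

\section{Introduction}

Two distinct elements of a poset form a \emph{comparable pair} if one of them lies below the other. Sperner~\cite{sperner} found the largest family in $\{0,1\}^n$ with no such pair, and Erd\H{o}s~\cite{erdos} found the largest with no $r$-chain, that is, no $r$ pairwise comparable elements. Erd\H{o}s and Katona asked how many comparable pairs are forced in a larger family. This paper concerns these three problems when $\{0,1\}$ is replaced by an arbitrary graded poset.

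We use the terminology of~\cite{bpw}. All posets are finite. A poset is \emph{graded} if it comes with an integer rank function $\rk$, of minimum $0$, such that $\rk(v)=\rk(u)+1$ whenever $v$ covers $u$. The largest rank is the \emph{rank} of the poset. The elements of rank $i$ form the \emph{layer} $\cL_i$, of size $\ell_i$. A poset of rank $R$ is \emph{rank-symmetric} if $\ell_i=\ell_{R-i}$ for all $i$. Let $\RSU$ be the class of rank-symmetric posets whose layer sizes are unimodal.

A family $\F$ in a rank-symmetric poset is \emph{centered} if
\[
|\rk(x)-R/2|\le|\rk(y)-R/2|\qquad\text{for all }x\in\F,\ y\notin\F.
\]
Write $\ch_r(\F)$ for the number of $r$-chains in $\F$, and $\comp(\F)=\ch_2(\F)$. The poset has the \emph{centeredness property} if, for every $M$, the minimum of $\comp(\F)$ over families of size $M$ is attained by a centered family.

\begin{theorem}[Kleitman~\cite{kleitman}]
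For every $n$, the poset $\{0,1\}^n$ has the centeredness property.
\end{theorem}

Samotij~\cite{samotij} extended this to $r$-chains, and to a class of posets whose automorphisms act transitively on maximal chains. Much less is known without such symmetry. Noel, Scott and Sudakov~\cite{nss} and Balogh and Wagner~\cite{bw} conjectured that $\{0,\ldots,k\}^n$ has the centeredness property for large $n$. Balogh, Pet\v{r}\'{\i}\v{c}kov\'a and Wagner~\cite{bpw} disproved this for every $k\ge2$. Their main open problem is to find a simple test for the property.

\subsection{Powers with the centeredness property}

Our first result gives such a test for powers. The poset $P^n$ is ordered coordinatewise, and the rank of $x\in P^n$ is $|x|=\sum_l\rk(x_l)$. If $P\in\RSU$, then $P^n\in\RSU$.

\begin{theorem}\label{thm:char}
Let $P\in\RSU$ have rank $h$ and contain a comparable pair. The following are equivalent.
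\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $P^n$ has the centeredness property for every $n$.
\item $P^n$ has the centeredness property for infinitely many $n$.
\item There is a positive integer $a$ such that, for all $i$ and $m$, every element of rank $i$ in $P$ lies below exactly $\binom{h-i}{m}a^m$ elements of rank $i+m$ and above exactly $\binom{i}{m}a^m$ elements of rank $i-m$.
\end{enumerate}
\end{theorem}

Condition (c) holds for Boolean lattices and, more generally, for products of two-layer posets whose comparability graphs are $a$-regular. It fails for every chain with at least three elements. Thus the full conclusion of Kleitman's theorem is rare. Our main results show that a substantial part of it nevertheless holds exactly, for a very wide class of posets.

\subsection{Antichains in $P^n$}

Let $\mu$ be the average rank of an element of the graded poset $P$. Following Engel~\cite{engelbook}, call $P$ \emph{rank-compressed} if every non-empty up-set has average rank at least $\mu$.

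\begin{theorem}[Alekseev~\cite{alekseev}, Engel~\cite{engel,engelbook}]\label{thm:AE}
Let $P$ be a graded poset containing a comparable pair. The largest antichain in $P^n$ has $1+o(1)$ times the size of the largest layer if $P$ is rank-compressed. Otherwise the ratio tends to a constant greater than $1$.
\end{theorem}

We call $P$ \emph{strictly rank-compressed} if $|P|\ge2$ and every up-set $U$ with $\emptyset\ne U\ne P$ has average rank greater than $\mu$. We show that this condition removes the error term.

\begin{theorem}\label{thm:sperner}
For every strictly rank-compressed poset $P$ there is $c>0$ such that the following holds for all sufficiently large $n$. If $1\le j\le cn$ and $\F\subseteq P^n$ contains no $(j+1)$-chain, then $|\F|$ is at most the total size of the $j$ largest layers. In particular, a largest layer of $P^n$ is a largest antichain.
\end{theorem}

By Theorem~\ref{thm:AE}, the hypothesis is necessary apart from the word `strictly'. The classical exact product theorems assume that the factors already have strong Sperner-type properties: normalized matching with log-concave layer sizes~\cite{harper,hk}, or the Peck property~\cite{canfield,pss}. In Theorem~\ref{thm:sperner}, $P$ need not even be Sperner. For instance, one checks directly that the subgroup lattice of $C_4\times C_2$ is strictly rank-compressed, although its layers have sizes $1,3,3,1$ and it has an antichain of size $4$.

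Every distributive lattice with at least two elements is strictly rank-compressed. Indeed, $\one_U$ and $\rk-\one_U$ are both order-preserving, so the FKG inequality~\cite{fkg} gives $\operatorname{Cov}(\one_U,\rk)\ge\operatorname{Var}(\one_U)>0$. Hence \emph{all sufficiently large powers of any finite distributive lattice are Sperner}.

\subsection{Families with few chains in $P^n$}

For rank-symmetric $P$, let $\Sigma_j$ be the total size of the $j$ middle layers of $P^n$. Depending on parity, there are one or two choices of $j$ consecutive middle layers. Let $\C^*_j$ be the union of those layers, using a choice with the fewest $r$-chains.

\begin{theorem}\label{thm:main}
Let $P$ be rank-symmetric and strictly rank-compressed, and let $r\ge2$. There is $c>0$ such that the following holds for all sufficiently large $n$ and all $j$ with $r-1\le j\le c\log n$. If $\F\subseteq P^n$ has size $\Sigma_j+t$, where $t\ge0$, then
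\[
\ch_r(\F)\ge \ch_r(\C_j^*)+t\left(\frac{cn}{j}\right)^{j}.
\]
In particular, $\C_j^*$ has the fewest $r$-chains among all families of size $\Sigma_j$. If $j\ge r$, then every family attaining this minimum is centered.
\end{theorem}

The theorem applies to $\{0,\ldots,k\}^n$ for every $k$. So the conjecture of~\cite{nss,bw} is true at the sizes $\Sigma_j$ with $j\le c\log n$. The order $\log n$ cannot be improved. By \cite[Theorem~1.5]{bpw}, for $k\ge2$ and large $n$, no centered family of size $\Sigma_j$ minimizes $\comp$ when $(1+\eps)\log_2n\le j\le\sqrt n/\log_2n$.

The closest earlier exact result is \cite[Theorem~1.3(a)]{bpw}, which treats $k=r=2$ and all sizes up to $(1-\eps)\Sigma_3$. For $k=r=2$ and fixed $j$, Noel, Scott and Sudakov~\cite{nss} proved a bound of order $tn^j$, without the term $\comp(\C_j^*)$. Falgas-Ravry, R\"aty and Tomon~\cite{frt} obtained approximate supersaturation results for all grids.

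\subsection{Subgroup lattices}

Question~6.1 of~\cite{bpw} asks for which finite abelian groups $G$ the subgroup lattice $P_G$ has the centeredness property. This lattice belongs to $\RSU$ by~\cite{butler}. The idea behind Theorem~\ref{thm:char} gives a restriction that is uniform in the primes and the exponents.

\begin{theorem}\label{thm:groups}
If $p^2$ divides $|G|$ for at least $45$ primes $p$, then $P_G$ does not have the centeredness property. In particular, $\{0,\ldots,k\}^n$ does not have it for any $k\ge2$ and $n\ge45$.
\end{theorem}

Theorems~\ref{thm:char} and~\ref{thm:groups} use single exchanges, as does \cite[Theorem~1.5]{bpw}. Theorems~\ref{thm:sperner} and~\ref{thm:main} use a random chain, an approach going back to Lubell~\cite{lubell} and developed for supersaturation in~\cite{nss,samotij,frt}. The flow on $P$ that underlies Theorem~\ref{thm:AE} gives a chain whose steps preserve the uniform distribution up to a relative error $O(1/n)$. Our main observation is that sets invariant under permutations of the coordinates expand at the much larger rate $n^{-1/2}$. This lets us remove the error completely. It also compensates for the fact that different comparable pairs lie on the chain with very different probabilities. To prove the expansion we use the Lyapunov function method, as in~\cite{bbcg}.

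Throughout, $q=|P|$, the rank of $P$ is $h$, and $R=nh$. The \emph{type} of $x\in P^n$ is the vector $\tau(x)\in\Z^P$ whose entry $\tau_u(x)$ counts the coordinates equal to $u$. We put
\[
\Gamma=\Big\{\delta\in\Z^P:\ \sum_u\delta_u=\sum_u\delta_u\rk(u)=0\Big\}.
\]
We write $\comp(x,\C)$ for the number of elements of $\C\setminus\{x\}$ comparable with $x$.

\section{Proof of Theorem~\ref{thm:char}}\label{sec:char}

We use the following observation here and in Section~\ref{sec:groups}.

\begin{claim}\label{cl:swap}
In a poset of rank $R$ belonging to $\RSU$, let $\C=\cL_i\cup\dots\cup\cL_{R-i}$. If some $x\in\C$ and $y\notin\C$ satisfy $\comp(x,\C)>\comp(y,\C)$, then the poset does not have the centeredness property.
\end{claim}
\begin{proof}
The only centered family of size $|\C|$ is $\C$. Replacing $x$ by $y$ decreases the number of comparable pairs.
\end{proof}

Clearly (a) implies (b). Assume (b), and for $u\in P$ define
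\[
U_u(z)=\sum_{v\ge u}z^{\rk(v)-\rk(u)}.
\]

\begin{claim}\label{cl:affine}
For every $\delta\in\Gamma$, the function $G(z)=\sum_u\delta_u\log U_u(z)$ vanishes on $(0,\infty)$.
\end{claim}
\begin{proof}
Suppose not. Since $G$ is analytic on a neighborhood of $[0,\infty)$, it is non-zero for all small $z>0$. Fix such a $z<1$, small enough that $m_u:=zU_u'(z)/U_u(z)<h$ for every $u$. Changing the sign of $\delta$ if necessary, assume $G(z)<0$.

The quantity $2\rk(u)+m_u$ is less than $h$ at rank $0$ and equals $2h$ at rank $h$. Hence there is a probability vector $\theta$ on $P$ with positive entries such that $\sum_u\theta_u(2\rk(u)+m_u)=h$. For large $n$, choose $x\in P^n$ of type $n\theta+O(1)$, and put
\[
i=|x|,\qquad D=R-2i,\qquad \Pi=\prod_lU_{x_l}(z),\qquad \C=\cL_i\cup\dots\cup\cL_{R-i}.
\]
Then $D=\sum_lm_{x_l}+O(1)$. This is positive and of order $n$, because $P$ contains a comparable pair.

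Choose $v\ge x$ at random with probability $z^{|v|-i}/\Pi$. The variable $|v|-i$ is a sum of independent bounded variables, with mean $D+O(1)$ and variance of order $n$. By the central limit theorem, it lies in $[D-\sqrt n,D]$ with probability bounded away from $0$. Each such $v$ belongs to $\C$ and has probability at most $z^{D-\sqrt n}/\Pi$. Therefore
\[
\comp(x,\C)\ge z^{-D}\,\Pi\,e^{-O(\sqrt n)}.
\]

Fix $\eta>0$ so small that $\theta+\eta\delta$ has positive entries. An element of type $\tau(x)+\lfloor\eta n\rfloor\delta$ has rank $i$. Lower one of its coordinates along a cover relation to obtain $y\in\cL_{i-1}$. Every element of $\C$ comparable with $y$ lies at most $D+1$ layers above $y$, so
\[
\comp(y,\C)\le z^{-D-1}\prod_lU_{y_l}(z)=z^{-D}\,\Pi\,e^{\eta nG(z)+O(1)}.
\]
By Claim~\ref{cl:swap}, the centeredness property fails for all large $n$, contradicting (b).
\end{proof}

By Claim~\ref{cl:affine}, for each $z>0$ the number $\log U_u(z)$ is an affine function of $\rk(u)$. At rank $h$ we have $U_u=1$. At rank $h-1$ we have $U_u=1+az$ for an integer $a$, which is therefore the same for all such $u$. Hence $U_u(z)=(1+az)^{h-\rk(u)}$ for every $u$, and $a\ge1$ because $P$ contains a comparable pair.

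The same argument in the dual poset gives
\[
\sum_{v\le u}z^{\rk(u)-\rk(v)}=(1+a'z)^{\rk(u)}
\]
for some integer $a'\ge1$. Counting cover relations in $P$ gives $\ell_i\,a(h-i)=\ell_{i+1}\,a'(i+1)$. Thus $1=\ell_h/\ell_0=(a/a')^h$, so $a=a'$ and (c) holds.

Finally, assume (c). The generating functions above are multiplicative, so $P^n$ satisfies (c) with $R$ in place of $h$. Let $d^+(x,m)$ and $d^-(x,m)$ count the elements $m$ layers above and below $x$ that are comparable with it. By \cite[Lemma~5.1]{bpw}, a poset of rank $R$ in $\RSU$ has the centeredness property if it and its dual satisfy the following for all $x,y$ with $|y|<|x|$:
\begin{itemize}[itemsep=1pt]
\item if $|y|$ is strictly closer to $R/2$ than $|x|$ is, then $d^+(y,m)\le d^-(x,m)$ for $1\le m\le|x|-|y|$;
\item if $|y|\ge R/2$, then $d^-(y,m)\le d^-(x,m)$ for all $m\ge1$.
\end{itemize}
Here $d^+(x,m)=\binom{R-|x|}{m}a^m$ and $d^-(x,m)=\binom{|x|}{m}a^m$. The first condition follows from $R-|y|<|x|$, and the second is immediate. The dual conditions are the same. This proves (a).\hfill\qed

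\section{Proof of Theorem~\ref{thm:sperner}}\label{sec:sperner}

Let $P$ be strictly rank-compressed and let $n$ be large. In this section the positive constants $c,C$, and the constants implicit in asymptotic notation, depend only on $P$. They may change from line to line. A set or function is \emph{symmetric} if it is invariant under permutations of the $n$ coordinates.

The Hasse diagram of $P$ is connected, since otherwise a component and its complement would both be up-sets of above-average rank. In particular, each of the ranks $0,\ldots,h$ occurs. Let $E$ be the set of pairs $e=(u,v)$ in which $v$ covers $u$, and put $\chi_e=\one_v-\one_u\in\Z^P$.

For a real number $\beta$, let $\pi=\pi_\beta$ be the probability vector on $P$ proportional to $e^{\beta\rk(u)}$. Put $\mu_\beta=\sum_u\pi(u)\rk(u)$. Then $\mu_0=\mu$, and $\mu_\beta$ is continuous and strictly increasing in $\beta$.

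\begin{claim}\label{cl:flow}
For all sufficiently small $|\beta|$ there is $\varphi:E\to[c,C]$ such that $\sum_e\varphi(e)\chi_e$ is the vector with entries $\pi(u)(\rk(u)-\mu_\beta)$.
\end{claim}
\begin{proof}
By Farkas' lemma, a vector $b\in\mathbb{R}^P$ lies in the cone spanned by the $\chi_e$ if and only if $\sum_ub_ug(u)\ge0$ for every order-preserving $g$. Equivalently, the entries of $b$ sum to zero, and their sum over every up-set is non-negative.

For $\beta=0$, our vector $b$ has positive sum over every non-empty proper up-set. So $b-\eta\sum_e\chi_e$ lies in the cone for some $\eta>0$, and we obtain $\varphi\ge\eta$. A small change in $\beta$ changes $b$ by a small vector with sum zero. We absorb it by small changes to $\varphi$ along a spanning tree.
\end{proof}

For $u\in P$ put
\[
f^+(u)=\frac1{\pi(u)}\sum_{(u,v)\in E}\varphi(u,v),\qquad f^-(u)=\frac1{\pi(u)}\sum_{(v,u)\in E}\varphi(v,u),
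\]
and for $x\in P^n$ put $f^\pm(x)=\sum_lf^\pm(x_l)$. Claim~\ref{cl:flow} gives
\begin{equation}\label{eq:div}
f^+(x)-f^-(x)=n\mu_\beta-|x|.
\end{equation}
Every maximal element of $P$ has rank greater than $\mu$. So if $\eps>0$ is small enough and $|x|\le(\mu+2\eps)n$, then at least $cn$ coordinates of $x$ are not maximal. With the dual statement, this gives
\begin{equation}\label{eq:linear}
f^+(x)=\Theta(n)\ \text{ if }|x|\le(\mu+2\eps)n,\qquad f^-(x)=\Theta(n)\ \text{ if }|x|\ge(\mu-2\eps)n.
\end{equation}
Fix such an $\eps$, small enough also that Claim~\ref{cl:flow} applies whenever $|\mu_\beta-\mu|\le\eps$. The following lemma is the main step.

\begin{lemma}\label{lem:step}
If $|i-\mu n|\le\eps n$, then there is a random pair $X<Y$, with $X\in\cL_i$ and $Y\in\cL_{i+1}$, whose distribution is symmetric and has the following properties.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
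\item $X$ is uniform on $\cL_i$, and $Y$ is uniform on $\cL_{i+1}$.
\item $\Prob(Y=y\mid X=x)=\Theta(1/n)$ whenever $y$ covers $x\in\cL_i$.
\item For all symmetric real functions $a$ on $\cL_i$ and $b$ on $\cL_{i+1}$, there is a real number $m$ such that
\[
\E|a(X)-m|\le C\sqrt n\,\E|a(X)-b(Y)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a pair for which $Y$ is only approximately uniform. Choose $\beta$ with $n\mu_\beta=i$. Let $X$ be uniform on $\cL_i$. Obtain $Y$ by raising one coordinate: a given coordinate equal to $u$ is raised to a given cover $v$ with probability
\[
\frac{\varphi(u,v)}{\pi(u)f^+(X)}.
\]
This pair satisfies (ii), by \eqref{eq:linear}.

If $y$ covers $x\in\cL_i$, then $f^+(x)=f^-(y)+O(1)$ by \eqref{eq:div}. Also $\pi(v)=e^\beta\pi(u)$ for $(u,v)\in E$. Summing over the elements covered by $y$ gives $\Prob(Y=y)=e^\beta(1+O(1/n))/\ell_i$. These probabilities sum to $1$, so
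\begin{equation}\label{eq:almost}
\Prob(Y=y)=\frac{1+O(1/n)}{\ell_{i+1}}.
\end{equation}

Given $Y$, let $X'$ be a conditionally independent copy of $X$. The pair $(X,X')$ is exchangeable. Moreover, $X'$ arises from $Y$ by lowering a given coordinate from $v$ to $u$ with probability
\begin{equation}\label{eq:down}
(1+O(1/n))\,\frac{\varphi(u,v)}{\pi(v)f^-(Y)}.
\end{equation}

\begin{claim}\label{cl:cheeger}
If $S\subseteq\cL_i$ is symmetric and $\partial=\Prob(X\in S,\,X'\notin S)$, then
\[
\min\{\Prob(X\in S),\Prob(X\notin S)\}\le C\sqrt n\,\partial.
\]
\end{claim}
\begin{proof}
We first reduce to types near $n\pi$. Give $\mathbb{R}^P$ the inner product $\langle\alpha,\alpha'\rangle=\sum_u\alpha_u\alpha'_u/\pi(u)$, and put
\[
z(x)=\tau(x)-n\pi,\qquad V(x)=\sqrt{\|z(x)\|^2+n}.
\]
Condition on $X=x$, and write $z=z(x)$ and $\Delta=\tau(X')-\tau(x)$. The vector $\Delta$ is bounded. By \eqref{eq:down} and the definition of $Y$,
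\[
\E\Delta=\frac1{f^+(x)}\sum_{e=(u,v)}\varphi(e)\left(\frac{z_u}{\pi(u)}-\frac{z_v}{\pi(v)}\right)\chi_e+O(1/n).
\]
Since the Hasse diagram is connected and $\sum_uz_u=0$, it follows that
\[
\langle z,\E\Delta\rangle=-\frac1{f^+(x)}\sum_{e=(u,v)}\varphi(e)\left(\frac{z_u}{\pi(u)}-\frac{z_v}{\pi(v)}\right)^2+O\left(\frac{\|z\|}{n}\right)\le\frac{-c\|z\|^2+C\|z\|}{n}.
\]
By concavity of the square root, $V(X')-V(x)\le(2\langle z,\Delta\rangle+\|\Delta\|^2)/(2V(x))$. Hence
\[
\E[V(X')-V(x)\mid X=x]\le-\frac{c\|z\|^2}{nV(x)}+\frac C{\sqrt n}\le\frac{-1+C'\one_{\Omega}(x)}{\sqrt n},
\]
where $\Omega=\{x\in\cL_i:\|z(x)\|\le C_0\sqrt n\}$ and $C_0,C'$ are large constants.

By exchangeability, the event $\{X,X'\in S\}$ contributes zero to $\E[(V(X)-V(X'))\one_S(X)]$. Since $|V(X)-V(X')|\le C$, this expectation is at most $C\partial$. Therefore
\[
\Prob(X\in S)\le C\sqrt n\,\partial+C'\,\Prob(X\in S\cap\Omega).
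\]
The same holds for the complement of $S$, with the same $\partial$. It remains to prove
\begin{equation}\label{eq:local}
\min\{\Prob(X\in\Omega\cap S),\Prob(X\in\Omega\setminus S)\}\le C\sqrt n\,\partial.
\end{equation}

The types in $\cL_i$ lie in one coset of $\Gamma$. If $\Gamma=\{0\}$ there is only one type, and \eqref{eq:local} is trivial. Otherwise, call the vectors $\chi_e-\chi_{e'}$ \emph{moves}. The $\chi_e$ generate all integer vectors with sum zero, and each changes the rank by one. So the moves generate $\Gamma$. Fix a basis $\delta_1,\ldots,\delta_d$ of $\Gamma$, and write each basis vector as a sum of moves. The types in $\Omega$ lie in a box
\[
D=\Big\{\tau^0+\sum_lt_l\delta_l:\ t_1,\ldots,t_d\in\{1,\ldots,L\}\Big\}
\]
in our coset, where $L=O(\sqrt n)$ and all points of $D$ are within $O(\sqrt n)$ of $n\pi$.

Every point $\tau$ of the coset within $O(\sqrt n)$ of $n\pi$ has positive entries, so it is a type. Its probability is proportional to $n!\prod_u\pi(u)^{\tau_u}/\tau_u!$, because $\prod_u\pi(u)^{\tau_u}$ is constant on the coset. By Stirling's formula, all these probabilities are $\Theta(p)$ for a common value $p$. From each such type, the step from $X$ to $X'$ makes any given move with probability at least $c$.

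Split $D$ into the types $D_1$ occurring in $S$ and the remaining types $D_2$. Join each point of $D_1$ to each point of $D_2$ by the path that corrects $t_1,\ldots,t_d$ in turn. Each edge of the box lies on at most $L^{d+1}$ of these paths. So the number of edges between $D_1$ and $D_2$ is at least
\[
\frac{|D_1||D_2|}{L^{d+1}}\ge\frac{\min\{|D_1|,|D_2|\}}{2L}.
\]
Each such edge expands into a bounded sequence of moves, one of which crosses between $S$ and its complement. A given move from a given type arises from boundedly many edges. Thus $\partial\ge cp\min\{|D_1|,|D_2|\}/\sqrt n$, which implies \eqref{eq:local}.
\end{proof}

Let $a,b$ be symmetric and let $m$ be a median of $a(X)$. Apply Claim~\ref{cl:cheeger} to the sets $\{a>s\}$ and integrate over $s$. This gives
\begin{equation}\label{eq:poincare}
\E|a(X)-m|\le C\sqrt n\,\E|a(X)-a(X')|\le2C\sqrt n\,\E|a(X)-b(Y)|.
\end{equation}

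We now correct the distribution of $Y$. Put $g(y)=(\ell_{i+1}\Prob(Y=y))^{-1}-1$. This function is symmetric and satisfies $\E g(Y)=0$. It is $O(1/n)$ by \eqref{eq:almost}. For symmetric $a,b$, inequality \eqref{eq:poincare} and the triangle inequality give
\[
|\E[g(Y)b(Y)]|=|\E[g(Y)(b(Y)-m)]|\le Cn^{-1/2}\,\E|b(Y)-a(X)|.
\]
Thus $b(Y)-a(X)\mapsto\E[g(Y)b(Y)]$ is a well-defined linear functional, of norm at most $Cn^{-1/2}$ with respect to $L^1$. By the Hahn--Banach theorem it extends, with the same norm, to all symmetric functions of $(X,Y)$. So there is a symmetric function $\xi=\xi(X,Y)$, with $|\xi|\le Cn^{-1/2}\le1/2$, such that
\[
\E[\xi\cdot(b(Y)-a(X))]=\E[g(Y)b(Y)]\qquad\text{for all symmetric }a,b.
\]
The conditional expectations of $\xi$ are symmetric, so $\E[\xi\mid X]=0$ and $\E[\xi\mid Y]=g(Y)$.

Multiply the probability of each pair $(x,y)$ by $1+\xi(x,y)$. Both marginals are now uniform. Every probability has changed by a factor between $1/2$ and $3/2$, so (ii) and (iii) follow from what we proved for the original pair.
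\end{proof}

Next we combine these steps into a chain that can reach every layer.

\begin{lemma}\label{lem:chain}
There is a constant $C_1$ such that $\ell_i\le\ell_{i+1}$ for $i\le\mu n-C_1$, and $\ell_i\le\ell_{i-1}$ for $i\ge\mu n+C_1$.

Let $C_1\le K\le\eps n$, and let $I=\{i_-,\ldots,i_+\}$ be the set of integers within $K$ of $\mu n$. Put $w_i=\ell_i$ for $i\in I$, $w_i=\ell_{i_-}$ for $i<i_-$, and $w_i=\ell_{i_+}$ for $i>i_+$. There is a Markov chain $X_0,\ldots,X_R$, where $X_i\in\cL_i$ or $X_i$ is undefined, whose defined terms form a saturated chain $\X$ with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $X_i$ is defined for all $i\in I$. If $i,i+1\in I$, then $(X_i,X_{i+1})$ is distributed as in Lemma~\ref{lem:step}.
\item $\Prob(x\in\X)=1/w_{|x|}$ for every $x\in P^n$.
\item $\Prob(y\in\X\mid x\in\X)\le C/n$ whenever $y$ covers $x$.
\end{enumerate}
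\end{lemma}
\begin{proof}
Take $\beta=0$ and $i\le\mu n-C_1$. If $y$ arises from $x\in\cL_i$ by raising a coordinate from $u$ to a cover $v$, put
\[
\omega(x,y)=\frac{\varphi(u,v)}{\pi(u)f^+(x)}.
\]
Then $\omega\le C/n$ by \eqref{eq:linear}, and $\sum_y\omega(x,y)=1$. For large $C_1$, equation \eqref{eq:div} gives $f^+(x)\ge f^-(y)$ whenever $y$ covers $x$. As $\pi$ is uniform, this implies $\sum_x\omega(x,y)\le1$. In particular, $\ell_i\le\ell_{i+1}$. The dual construction applies above $\mu n+C_1$.

On $I$, define the Markov chain by Lemma~\ref{lem:step}. Extend it downwards as follows. For $i<i_-$, given $X_{i+1}=y$, choose $X_i=x$ with probability $\omega(x,y)$. With the remaining probability, leave this and all lower terms undefined. By induction, every $x$ below $\cL_{i_-}$ has probability $\sum_y\omega(x,y)/\ell_{i_-}=1/\ell_{i_-}$ of being chosen. Consequently $\Prob(y\in\X\mid x\in\X)=\omega(x,y)$ in this range.

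Extend the chain upwards by the dual rule. Its transition probabilities are also at most $C/n$, and the same induction gives (ii).
\end{proof}

To finish the proof of Theorem~\ref{thm:sperner}, apply Lemma~\ref{lem:chain} with $K=\eps n$. If $\F$ contains no $(j+1)$-chain, then $|\F\cap\X|\le j$. Hence
\[
|\F|=\E\sum_{x\in\F\cap\X}w_{|x|}
\]
is at most the sum of the $j$ largest numbers $w_i$. Consider the end of $I$ whose layer is larger. By the monotonicity in Lemma~\ref{lem:chain}, at least $\eps n/2$ layers at that end of $I$ are at least as large as both end layers. So for $j\le\eps n/2$, the $j$ largest numbers $w_i$ may be chosen with $i\in I$, where they are sizes of distinct layers.\hfill\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Now $P$ is also rank-symmetric, so $\mu n=R/2$. Constants may depend on $P$ and $r$. Let $\X$ be the chain from Lemma~\ref{lem:chain} with $K=2n^{0.1}$, and let $N=\ell_{\lfloor R/2\rfloor}$.

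For $0\le s\le R-j+1$, the \emph{window} $s$ consists of the layers $s,\ldots,s+j-1$. Put
\[
\C_s=\cL_s\cup\dots\cup\cL_{s+j-1},\qquad W_s=w_s+\dots+w_{s+j-1}.
\]
The window is a \emph{middle} window if $|2s+j-1-R|\le1$. It is \emph{near} if $|s-R/2|\le n^{0.1}$, and \emph{far} otherwise. For a near window, all of $s-1,\ldots,s+j$ belong to $I$.

\begin{claim}\label{cl:layers}
The sequence $w_i$ is symmetric and unimodal, and $w_i=(1-O(n^{-0.8}))N$ for all $i$. The sum of its $j$ largest terms is $\Sigma_j$. If $j\ge2$, then $\Sigma_j-W_s\ge cN/n$ for every window that is not a middle window, and $\Sigma_j-W_s\ge cNn^{-0.8}$ for every far window.
\end{claim}
\begin{proof}
Let $\psi$ be the characteristic function of $\rk(u)-h/2$ for uniform $u\in P$, and let $\sigma^2$ be the variance of this variable. Two consecutive ranks occur, so $|\psi(\theta)|<1$ for $0<|\theta|\le\pi$. By Fourier inversion and Laplace's method, uniformly for $|i-R/2|=o(\sqrt n)$,
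\begin{align*}
2\ell_i-\ell_{i-1}-\ell_{i+1}&=\frac{q^n}{2\pi}\int_{-\pi}^{\pi}(2-2\cos\theta)\,\psi(\theta)^n\cos\big((i-R/2)\theta\big)\,d\theta\\
&=\frac{(1+o(1))\,q^n}{\sqrt{2\pi}\,(\sigma^2n)^{3/2}}=(1+o(1))\frac{N}{\sigma^2n}.
\end{align*}
The last step uses the local limit theorem. Summing outwards from the middle and using symmetry, we obtain
\[
\ell_i-\ell_{i+1}=(1+o(1))\frac{(i+1/2-R/2)N}{\sigma^2n}\qquad\text{for }i\in I,\ i\ge R/2.
\]
The first two assertions follow.

If $s$ is the highest middle window, then $s+j$ is strictly farther from $R/2$ than $s$ is. So $W_s-W_{s+1}=\ell_s-\ell_{s+j}\ge cN/n$. From there on, $W_s$ is non-increasing, and lower windows are symmetric. Finally, every term of a far window is at most $N-cNn^{-0.8}$, while every term of a middle window is $N-O(Nj^2/n)$.
\end{proof}

The \emph{span} of a chain $T$ is the difference between its largest and smallest ranks. Put $Q(T)=1/\Prob(T\subseteq\X)$ whenever this probability is positive.

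\begin{claim}\label{cl:weights}
There are constants $c_2,C_2>0$ with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Every $r$-chain $T$ of span at least $j$ for which $Q(T)$ is defined satisfies $Q(T)\ge N(c_2n)^j/j!$.
\item For every $r$-chain $T$ in a near window, $Q(T)$ is defined and $Q(T)\le N(C_2n)^{j-1}/(j-1)!$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose $x<y$ and $|y|-|x|=m$. The number of saturated chains from $x$ to $y$ is at most $m!\,q^m$. If the rank differences in the coordinates are $m_1,\ldots,m_n\le h$, then this number is also at least $m!/\prod_lm_l!\ge m!/h^m$.

For (a), let $x$ and $y$ be the ends of $T$, and condition on the element of $\X$ that is $j$ layers below $y$. The Markov property and Lemma~\ref{lem:chain}(iii) give $\Prob(y\in\X\mid x\in\X)\le j!(C/n)^j$. Also $\Prob(x\in\X)\le2/N$.

For (b), let the successive rank gaps in $T$ be $g_1,\ldots,g_{r-1}$, with sum $m\le j-1$. By Lemma~\ref{lem:step}(ii),
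\[
\Prob(T\subseteq\X)\ge\frac1N\prod_lg_l!\left(\frac c{hn}\right)^{g_l}\ge\frac{m!}{N}\left(\frac{c}{rhn}\right)^m.
\]
The resulting bound on $Q(T)$ is increasing in $m$ for $m\le j-1$.
\end{proof}

Define
\[
\lambda=\frac{(c_2n)^j}{2\,j!},\qquad B=2^jN\,\frac{(C_2n)^{j-1}}{(j-1)!}.
\]
The ratio $B/(\lambda N)$ is at most $C^j/n$. By choosing the constant in $j\le c\log n$ small enough, we ensure that
\begin{equation}\label{eq:B}
B\le\lambda Nn^{-0.99}.
\end{equation}
We will prove that every $\F\subseteq P^n$ satisfies
\begin{equation}\label{eq:goal}
\ch_r(\F)-\lambda|\F|\ge L^*:=\ch_r(\C_j^*)-\lambda\Sigma_j.
\end{equation}
Since $\lambda\ge(c_2n/2j)^j$, this gives the inequality in the theorem.

Fix $\F$ and consider the random variable
\[
Z=\sum_{\substack{T\subseteq\F\cap\X\\|T|=r}}Q(T)-\lambda\sum_{x\in\F\cap\X}w_{|x|}.
\]
Then $\E Z\le\ch_r(\F)-\lambda|\F|$. Call $\X$ \emph{regular at $s$} if $\F\cap\X=\{X_s,\ldots,X_{s+j-1}\}$, with all these terms defined. Denote this event by $A_s$. Call $\X$ \emph{irregular} if no $A_s$ holds, and let $\rho$ be the probability of this.

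\begin{claim}\label{cl:irregular}
If $j=r-1$, then $Z\ge-\lambda\Sigma_j$ always. If $j\ge r$ and $\X$ is irregular, then $Z\ge-\lambda\Sigma_j+\lambda N/2$.
\end{claim}
\begin{proof}
Let $m=|\F\cap\X|$. If $m\le j$, then $Z\ge-\lambda\Sigma_j$. If $m<j$, then $Z\ge-\lambda(\Sigma_j-N/2)$, by Claim~\ref{cl:layers}.

If $m>j$, list the elements of $\F\cap\X$ in increasing order. For each $l\le m-j$ there is an $r$-chain whose ends are the $l$th and $(l+j)$th elements. These chains have span at least $j$, so Claim~\ref{cl:weights}(a) gives
\[
Z\ge2\lambda N(m-j)-\lambda\big(\Sigma_j+(m-j)N\big)\ge-\lambda\Sigma_j+\lambda N.
\]
Finally, suppose $m=j\ge r$ and $\X$ is irregular. Then $\F\cap\X$ has span at least $j$, so it contains an $r$-chain of span at least $j$. Hence $Z\ge2\lambda N-\lambda\Sigma_j$.
\end{proof}

This proves \eqref{eq:goal} when $j=r-1$, as then $\ch_r(\C_j^*)=0$. From now on let $j\ge r$. For a near window $s$, put
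\[
\Phi_s=\sum_{\substack{T\subseteq\{X_s,\ldots,X_{s+j-1}\}\\|T|=r}}Q(T),\qquad L_s=\ch_r(\C_s)-\lambda W_s.
\]
By Claim~\ref{cl:weights}(b), we have $0\le\Phi_s\le B$ and $\E\Phi_s=\ch_r(\C_s)$. In particular, $L^*\le B-\lambda\Sigma_j$. Now \eqref{eq:B} and Claims~\ref{cl:layers} and~\ref{cl:irregular} give the following.
\begin{itemize}[itemsep=1pt]
\item If $\X$ is irregular, then $Z\ge L^*+\lambda N/3$.
\item If $\X$ is regular at a far window $s$, then $Z\ge-\lambda W_s>L^*$.
\item If $\X$ is regular at a near window $s$, then $Z=L_s+(\Phi_s-\E\Phi_s)$.
\end{itemize}
The next two claims deal with the two terms in the last case.

\begin{claim}\label{cl:near}
Every near window satisfies $L_s\ge L^*$, with strict inequality unless it is a middle window.
\end{claim}
\begin{proof}
For middle windows this is the definition of $L^*$. For the others, we show that any two near windows satisfy
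\begin{equation}\label{eq:shift}
|\ch_r(\C_s)-\ch_r(\C_{s'})|\le Cn^{-0.3}B.
\end{equation}
This suffices. Indeed, the right side is at most $C\lambda Nn^{-1.29}$ by \eqref{eq:B}, while $\lambda(\Sigma_j-W_s)\ge c\lambda N/n$.

Fix a sequence of $r-1$ positive rank gaps with sum less than $j$. Let $\kappa(x)$ count the $r$-chains with least element $x$ and these gaps. Sort the chains by the set of coordinates on which they are not constant. This expresses $\kappa(x)$ as a linear combination of products $\prod_u\binom{\tau_u(x)}{d_u}$ with $\sum_ud_u<j$, where the coefficients are non-negative and independent of $x$.

Call $x$ \emph{typical} if $|\tau_u(x)-n/q|\le n^{0.6}$ for all $u$. The values of $\kappa$ at typical elements agree up to a factor $1+O(jn^{-0.4})$. By Hoeffding's inequality and $N\ge q^n/(R+1)$, at most $Ne^{-cn^{0.2}}$ elements are not typical. Each element is the least element of at most $(qn)^{jr}=e^{O(\log^2n)}$ $r$-chains of span less than $j$. All layers in near windows have size $(1-O(n^{-0.8}))N$.

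Now sum over the gap sequence and over the position of the least element within the window. The range of summation does not depend on $s$. Since $\ch_r(\C_s)\le B$ and $N\le B$, we obtain \eqref{eq:shift}.
\end{proof}

The variable $\Phi_s$ can be far from its mean. The point of the next claim is that $\F$ cannot exploit this without making many chains irregular.

\begin{claim}\label{cl:cov}
For every near window $s$, we have $\big|\E[(\Phi_s-\E\Phi_s)\one_{A_s}]\big|\le CB\sqrt n\,\rho$.
\end{claim}
\begin{proof}
Consider the events
\[
G=\{X_{s-1}\notin\F,\ X_s\in\F\},\qquad H=\{X_{s+j-1}\in\F,\ X_{s+j}\notin\F\}.
\]
Unless $\X$ is irregular, the three events $G$, $H$ and $A_s$ hold or fail together. Thus $\Prob(G\triangle H)\le\rho$ and $\Prob(G\triangle A_s)\le\rho$.

Put $a(x)=\Prob(G\mid X_s=x)$ and $b(y)=\Prob(H\mid X_{s+1}=y)$. As $j\ge2$, the event $H$ depends only on terms from $X_{s+1}$ onwards. By the Markov property,
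\[
\E[\one_G-\one_H\mid X_s,X_{s+1}]=a(X_s)-b(X_{s+1}),
\]
so $\E|a(X_s)-b(X_{s+1})|\le\rho$.

Let $\bar a$ and $\bar b$ be the averages of $a$ and $b$ over all permutations of the coordinates. The distribution of $(X_s,X_{s+1})$ is symmetric, so the triangle inequality gives $\E|\bar a(X_s)-\bar b(X_{s+1})|\le\rho$. By Lemma~\ref{lem:step}(iii), there is a number $m$ with $\E|\bar a(X_s)-m|\le C\sqrt n\,\rho$.

The function $g(x)=\E[\Phi_s\mid X_s=x]-\E\Phi_s$ is symmetric, has mean zero and satisfies $|g|\le B$. Given $X_s$, the event $G$ is independent of $\Phi_s$. Therefore
\[
\E[(\Phi_s-\E\Phi_s)\one_G]=\E[g(X_s)a(X_s)]=\E\big[g(X_s)(\bar a(X_s)-m)\big],
\]
which has absolute value at most $CB\sqrt n\,\rho$. Replacing $G$ by $A_s$ changes the expectation by at most $B\rho$.
\end{proof}

There are at most $3n^{0.1}$ near windows. Summing over the three cases above gives
\[
\E Z-L^*\ge\rho\left(\frac{\lambda N}{3}-CBn^{0.6}\right)+\sum_{s\text{ near}}(L_s-L^*)\Prob(A_s)+\sum_{s\text{ far}}(-\lambda W_s-L^*)\Prob(A_s).
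\]
By \eqref{eq:B}, the coefficient of $\rho$ is positive. Every other coefficient is non-negative, and is positive unless $s$ is a middle window. This proves \eqref{eq:goal}.

If equality holds in \eqref{eq:goal}, then $\X$ is almost surely regular at a middle window. Every element of $P^n$ lies on $\X$ with positive probability. Hence $\F$ contains the intersection of the middle windows and is contained in their union. Such a family is centered.\hfill\qed

\section{Proof of Theorem~\ref{thm:groups}}\label{sec:groups}

The lattice $P_G$ is the product of the subgroup lattices of the Sylow subgroups of $G$. Let $R$ denote its rank. Among the Sylow subgroups of order at least the square of a prime, let $G_1,\ldots,G_{15}$ be those of smallest composition length. Their lengths sum to at most $R/3$. For $x\in P_G$, let $\nu(x)$ be the number of subgroups containing $x$. This is the product of the corresponding numbers in the Sylow subgroups.

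For $1\le l\le7$, let $G_{2l-1}$ be a $p$-group, and consider two subgroups of $G_{2l-1}\times G_{2l}$. The first is the product of $G_{2l}$ with a subgroup of index $p^2$ in $G_{2l-1}$. It lies in $3$ or $p+3$ subgroups of $G_{2l-1}\times G_{2l}$. The second is a product of two maximal subgroups, and it lies in $4$. The two have equal rank, and the larger count is at least $5/4$ times the smaller.

Let $x$ be the product of $G_{15}$ and the seven subgroups with the larger counts. Let $y$ be the product of a maximal subgroup of $G_{15}$ and the seven subgroups with the smaller counts. With $i=\rk(x)$, we have
\[
i\le R/3,\qquad \rk(y)=i-1,\qquad \frac{\nu(x)}{\nu(y)}\ge\frac12\left(\frac54\right)^7>2.
\]
Put $\C=\cL_i\cup\dots\cup\cL_{R-i}$. The subgroups containing $x$ form a copy of $P_{G/x}$, whose layer sizes are symmetric about rank $(R+i)/2\le R-i$. So at least half of them lie in $\C$, and
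\[
\comp(x,\C)\ge\frac{\nu(x)}2-1>\nu(y)-1\ge\comp(y,\C).
\]
Claim~\ref{cl:swap} completes the proof. For the last assertion of the theorem, take $G$ to be cyclic of order $(p_1\cdots p_n)^k$, where the $p_l$ are distinct primes.\hfill\qed

\section{Open problems}

Theorem~\ref{thm:char} settles the recognition problem of~\cite{bpw} for large powers only. For general posets it remains open, as does the complete classification of abelian groups.

Theorems~\ref{thm:AE} and~\ref{thm:sperner} decide whether the large powers of a graded poset are Sperner, except when the defining inequality holds with equality for some proper up-set.

\begin{ques}
Which rank-compressed posets that are not strictly rank-compressed have the property that all their large powers are Sperner?
\end{ques}

For grids, Theorem~\ref{thm:main} and \cite[Theorem~1.5]{bpw} locate the first $j$ at which the middle layers fail to be optimal only up to a constant factor.

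\begin{ques}
Fix $k\ge2$ and $\eps>0$. For large $n$, do the $j$ middle layers of $\{0,\ldots,k\}^n$ minimize the number of comparable pairs for every $j\le(1-\eps)\log_2n$?
\end{ques}

Finally, Theorem~\ref{thm:main} treats all chain lengths, whereas Theorem~\ref{thm:char} concerns pairs.

\begin{ques}
Let $r\ge3$. For which $P\in\RSU$ do centered families minimize the number of $r$-chains in $P^n$ at every size, for all large $n$?
\end{ques}

\end{document}
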